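\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theoremA}{Theorem A}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\ep}{\varepsilon}
\newcommand{\vf}{\varphi}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\U}{\mathcal{U}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\ch}{ch}

\begin{document}

\title[Inverses of d.c.\ mappings]{On inverses of d.c.\ mappings\\ and superreflexivity}
\author{Claude}
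\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a bi-Lipschitz d.c.\ (delta-convex) bijection between open
subsets of a Hilbert space has a locally d.c.\ inverse. This settles the
Hilbert space case of a problem posed by Vesel\'y and Zaj\'\i\v cek in 1989.
More generally, we show that the inverse mapping theorem for d.c.\ mappings
holds in a Banach space if and only if the space is superreflexive.
In superreflexive spaces we also obtain an implicit function theorem and a
global inverse mapping theorem.
\end{abstract}

\maketitle

\section*{Introduction}

A real function on a convex subset of a normed linear space is {\em d.c.}\
if it is a difference of two continuous convex functions. Following
L.~Vesel\'y and L.~Zaj\'\i\v cek \cite{VZ1}, a continuous mapping $F$ with
values in a normed linear space $Y$ is called d.c.\ if a single continuous
function $f$ makes all the functions $y^*\circ F+f$ ($y^*\in Y^*$,
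$\|y^*\|\le1$) convex. For a survey, see \cite{DVZ}.

A class of mappings can serve for changes of coordinates only if it is stable
under compositions and under inverses. For d.c.\ mappings, the following is
known.

\medskip\noindent
(I)\ \ {\em A composition of locally d.c.\ mappings between open subsets of
normed linear spaces is locally d.c.}

\medskip\noindent
(II)\ \ {\em If $F$ is a locally d.c.\ bijection between open subsets of $\R^n$
and $F^{-1}$ is locally Lipschitz, then $F^{-1}$ is locally d.c.}

\medskip

Statement (I) is due to P.~Hartman \cite{H} in finite dimensions, and it was
proved in general in \cite{VZ1}. Its global versions are the subject of
\cite{VZ2}. Statement (II) comes from \cite{VZ1}. The assumption on $F^{-1}$
is necessary, since locally d.c.\ mappings on open sets are locally Lipschitz.

It was asked in \cite{VZ1} whether (II) holds in infinite dimensional spaces,
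at least near a point where $F$ has an invertible strict derivative. In Asplund
spaces, the methods of \cite{VZ1} give the conclusion on a dense open set.
J.~Duda \cite{Du} proved a positive result about finite dimensional d.c.\
perturbations, and he answered both questions negatively in $\ell_1$. He
recorded the case of $\ell_2$ as open. As far as we know, neither question had
a positive answer in any infinite dimensional space. We answer both in every
Banach space.

\begin{theoremA}
For a Banach space $X$, the following assertions are equivalent:
\begin{enumerate}
\item[(i)] $X$ is superreflexive;
\item[(ii)] if $F$ is a locally d.c.\ bijection of an open subset of $X$ onto an
open subset of a Banach space, and $F^{-1}$ is locally Lipschitz, then $F^{-1}$
is locally d.c.;
\item[(iii)] if a d.c.\ mapping $F\colon X\to X$ has an invertible strict
derivative at a point $x_0$, then its local inverse is d.c.\ on a neighbourhood
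of $F(x_0)$.
\end{enumerate}
\end{theoremA}

In particular, (II) holds in Hilbert spaces and in $L_p(\mu)$, $1<p<\infty$, but
it fails in some reflexive spaces. A different connection between d.c.\
functions and superreflexivity, through approximation of Lipschitz functions,
was found by M.~Cepedello Boiso \cite{Ce}.

We deduce (ii) from an implicit function theorem (Theorem~\ref{T:impl}) whose
parameter runs through an arbitrary normed linear space. Here is a special case
(Corollary~\ref{C:fix}):

\medskip\noindent
{\em The fixed point of a locally d.c.\ family of uniform contractions of a
superreflexive space is a locally d.c.\ function of the parameter.}

\medskip

In infinite dimensions, locally d.c.\ mappings need not be d.c.\
(\cite{KM}, \cite{VZ2}). Our proof gives a global result as well
(Theorem~\ref{T:glob}):

\medskip\noindent
{\em If a bi-Lipschitz bijection between superreflexive spaces is d.c.\ with a
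control function bounded on bounded sets, then so is its inverse.}

\medskip

Let us describe the method. In finite dimensions, the subgradients of a control
function can be approximated locally by finitely many functionals. This is no
longer possible in infinite dimensions. We test delta-convexity on martingales,
as N.~Kalton, S.~Konyagin and L.~Vesel\'y \cite{KKV} did for quadratic forms,
and we use functionals which change rarely along the martingale
(Section~\ref{S:qm}). We have to show that the preimage of a martingale is a
quasimartingale. It is approximated by quasimartingales in finitely many stages,
corresponding to Lipschitz regularizations of the control function, and the last
approximation is exact (Section~\ref{S:eq}). Between two stages, the error must
be reduced by a large factor. For this we prove, in Section~\ref{S:dom}, a form of
invariance of domain for d.c.\ mappings, and apply it in a subspace of an
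ultrapower. The positive results are collected in Section~\ref{S:main}, and
non-superreflexive spaces are treated in Section~\ref{S:ex}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}

All spaces are real. We write $B_X$ for the closed unit ball of $X$, $B(x,r)$ for
an open ball, $\Lip F$ for the Lipschitz constant of $F$, and $\partial f$ for
the subdifferential of a convex function $f$. A bounded linear operator $S$ is
the {\em strict derivative} of $F$ at $x$ if
$\Lip\bigl((F-S)|_{B(x,r)}\bigr)\to0$ as $r\to0$. We call $F$ {\em expanding}
if $\|F(x)-F(x')\|\ge\|x-x'\|$ for all $x,x'$ in its domain.

\begin{definition}[\cite{VZ1}]
Let $X,Y$ be normed linear spaces and let $C\subset X$ be convex. A continuous
function $f\colon C\to\R$ {\em controls} a continuous mapping $F\colon C\to Y$ if
$y^*\circ F+f$ is convex for each $y^*\in B_{Y^*}$. Equivalently,
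\begin{equation}\label{jensen}
\Bigl\|\sum\lambda_iF(x_i)-F\Bigl(\sum\lambda_ix_i\Bigr)\Bigr\|
\le\sum\lambda_if(x_i)-f\Bigl(\sum\lambda_ix_i\Bigr)
\end{equation}
for all finite convex combinations of points of $C$. A mapping is {\em d.c.}\ if
it has a control function. A mapping on an open set is {\em locally d.c.}\ if it is
d.c.\ on a ball around each point.
\end{definition}

\begin{fact}\label{F:dc}\
\begin{enumerate}
\item[(a)] A d.c.\ mapping on an open convex set is locally Lipschitz, and so are
its control functions.
\item[(b)] A convex $L$-Lipschitz function on a convex set has a convex
$L$-Lipschitz extension to the whole space. A convex function on the whole space
which is bounded on bounded sets is Lipschitz on bounded sets.
\item[(c)] If $F\colon X\to Y$ has a bounded control function on each ball
$B(0,n)$, then it has a control function on $X$ which is bounded on bounded sets.
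\end{enumerate}
\end{fact}

\begin{proof}
See \cite[Proposition~1.10]{VZ1} for (a) and \cite[Fact~1.6]{VZ2} for (b).
For (c), apply \cite[Lemma~2.1]{VZ2} to the sets $B(0,n)$. The control function
constructed there is bounded on each of them.
\end{proof}

The next facts are classical. Part (a) is due to Enflo \cite{En} and (d) to James
\cite{Ja}; see also \cite[Appendix~A]{BL} and \cite[Chapter~11]{Pi}.

\begin{fact}\label{F:sr}
Let $X$ be a Banach space.
\begin{enumerate}
\item[(a)] If $X$ is superreflexive, it has an equivalent uniformly convex norm and
an equivalent uniformly smooth norm.
\item[(b)] If $X$ is uniformly smooth, then so are its ultrapowers and their closed
subspaces. Moreover, $X^*$ is uniformly convex, and $\|\cdot\|^2$ is Fr\'echet
differentiable uniformly on $B_X$.
\item[(c)] If $X$ is uniformly convex and $M,\ep>0$, there is $\delta>0$ such that
$\|u-w\|\le\ep$ whenever $u,w\in MB_X$ and
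$\|u\|^2+\|w\|^2-2\|\frac{u+w}2\|^2\le\delta$.
\item[(d)] If $X$ is not superreflexive and $n\in\N$, there are
$x_1,\dots,x_n\in B_X$ and $f_1,\dots,f_n\in B_{X^*}$ with $f_i(x_j)=\frac12$ for
$i\le j$ and $f_i(x_j)=0$ for $i>j$.
\end{enumerate}
\end{fact}

\begin{notation}
For an ultrafilter $\U$ on a set $I$, we denote by $X_\U$ the ultrapower of $X$, and
by $[v]$ or $[v_i]$ the class of a bounded family $v=(v_i)_{i\in I}$. Thus
$\|[v]\|=\lim_\U\|v_i\|$. It is enough that $v$ be defined on a member of $\U$.
\end{notation}

\begin{observation}\label{O:cover}
Let $X,Y$ be Banach spaces, $U\subset X$ an open set, $\Phi\colon U\to Y$ a
continuous expanding mapping, and $B(x,r)\subset U$.
\begin{enumerate}
\item[(a)] The set $\Phi(U)\cap B(\Phi(x),r)$ is contained in $\Phi(B(x,r))$ and is
relatively closed in $B(\Phi(x),r)$.
\item[(b)] If $\Phi(B(x,r))\subset\inte\Phi(U)$, then
$B(\Phi(x),r)\subset\Phi(B(x,r))$.
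\end{enumerate}
\end{observation}

\begin{proof}
The inclusion in (a) is obvious. If $\Phi(x_n)\to y\in B(\Phi(x),r)$, then $\{x_n\}$
is Cauchy, and its limit $x'$ satisfies $\|x'-x\|\le\|y-\Phi(x)\|<r$. Hence
$y=\Phi(x')$. In (b), the set from (a) is also open, so it is the whole ball.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Invariance of domain for d.c.\ mappings}\label{S:dom}

The range of a bi-Lipschitz d.c.\ mapping of $\ell_2$ into itself need not be open,
as the shift shows. We prove that it is open if it contains sufficiently many
balls. The proof is by a blow-up, whose limit is described in the following lemma.

\begin{lemma}\label{L:limit}
Let $E,E'$ be Banach spaces, and let $\Psi\colon E\to E'$ be an expanding Lipschitz
mapping with a Lipschitz control function $\theta\ge0$. Suppose that $\Psi(0)=0$,
$\theta(0)=0$, that $M:=\Psi(E)$ has nonempty interior, and that $\Psi(h)\in\inte M$
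whenever $\theta(h)>0$. Then $M=E'$.
\end{lemma}

\begin{proof}
The set $K:=\theta^{-1}(0)$ is closed and convex, and $\Psi$ is affine on $K$ by
\eqref{jensen}. So $Q:=\Psi(K)$ is convex. Both $Q$ and $M$ are closed. If $K=E$, then
$M$ is a linear subspace with nonempty interior, and we are done. Suppose therefore
that there exist $h\in E\setminus K$ and $y\in E'\setminus M$.

The set $M\setminus Q$ is open, and it is relatively closed in $E'\setminus Q$. Hence
an open half-space which misses $Q$ either lies in $M$ or misses $M$. Separating
$\Psi(h)$ and $y$ from $Q$, we get a half-space $H_1$ of the first kind and a
half-space $H_2=\{\ell<\alpha\}$ of the second kind, where $\ell\in(E')^*$,
$\|\ell\|=1$. Every open half-space which misses $Q$ is disjoint from $H_1$ or from
$H_2$. Disjoint half-spaces have parallel boundaries, so all these half-spaces are
invariant under translations by $\ker\ell$. Their union is $E'\setminus Q$. Since
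$0\in Q$, we obtain $\ker\ell\subset Q$.

The inverse of $\Psi|_K$ is affine and maps $0$ to $0$. Hence
$N:=\Psi^{-1}(\ker\ell)$ is a closed linear subspace contained in $K$, and $\Psi$ is
linear on $N$. Let $x\in E$ and $k\in N$. The convex function
$\lambda\mapsto\theta(x+\lambda k)$ is bounded by $\|x\|\Lip\theta$ on $\R$, so it is
constant. By \eqref{jensen}, $\lambda\mapsto\Psi(x+\lambda k)$ is affine. Its distance
from $\lambda\Psi(k)$ is at most $\|x\|\Lip\Psi$, and therefore
$\Psi(x+k)=\Psi(x)+\Psi(k)$. Thus the continuous function
$\omega(\lambda):=\ell(\Psi(\lambda h))$ satisfies
\[
|\omega(\lambda)-\omega(\lambda')|
=\inf_{k\in N}\|\Psi(\lambda h)-\Psi(\lambda'h+k)\|
\ge|\lambda-\lambda'|\dist(h,N).
\]
Since $h\notin N$, the function $\omega$ maps $\R$ onto $\R$. This contradicts
$M\cap H_2=\emptyset$.
\end{proof}

\begin{proposition}\label{P:dom}
Let $E$ be a uniformly smooth Banach space, $E'$ a Banach space, and $U\subset E$ an
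open convex set. Let $\Phi\colon U\to E'$ be an expanding Lipschitz mapping with a
Lipschitz control function $\gamma$. Suppose there is $s>0$ such that $\Phi(B(v,r))$
contains an open ball of radius $sr$ whenever $B(v,r)\subset U$. Then $\Phi(U)$ is open.
\end{proposition}

\begin{proof}
Suppose that $\Sigma:=\{v\in U:\Phi(v)\notin\inte\Phi(U)\}$ is nonempty. Let $p_v$ be
the element of least norm of $\partial\gamma(v)$, and put
$\lambda:=\sup_{v\in\Sigma}\|p_v\|\le\Lip\gamma$.

Fix $n\in\N$. We claim that there are $w\in\Sigma$ and a ball $B(w,r)\subset U$ with
\begin{equation}\label{slice}
\|p_v-p_w\|\le1/n\qquad\text{for all }v\in\Sigma\cap B(w,r).
\end{equation}
This is trivial if $\lambda=0$. Otherwise, by uniform convexity of $E^*$, there is
$\lambda'\in(0,\lambda)$ such that $\|p-p'\|\le1/n$ whenever $p,p'\in\lambda B_{E^*}$
and $\|p+p'\|>2\lambda'$. Choose $w\in\Sigma$ with $\|p_w\|>\lambda'$. Separating
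$\partial\gamma(w)$ from $\lambda'B_{E^*}$, we get a unit vector $h$ with
$\max\{q(h):q\in\partial\gamma(w)\}<-\lambda'$. This maximum is the one-sided derivative
of $\gamma$ at $w$ in the direction $h$. So, for some $\ep>0$, the inequality
$\gamma(v+\ep h)-\gamma(v)<-\lambda'\ep$ holds for $v=w$, and hence for all $v$ near $w$.
For these $v$ we have $p_v(h)<-\lambda'$, and \eqref{slice} follows.

Choose $y_n\notin\Phi(U)$ with $\|y_n-\Phi(w)\|<r/(n+3)$. By
Observation~\ref{O:cover}(a), $d_n:=\dist(y_n,\Phi(U))$ is positive. The ball
$B(y_n,2d_n)$ meets both $\Phi(U)$ and its complement, so it contains a boundary point
of $\Phi(U)$. By the same observation, this point is $\Phi(v_n)$ for some
$v_n\in\Sigma$. We have $\|v_n-w\|<3r/(n+3)$, and so $B(v_n,nd_n)\subset B(w,r)$.
For $\|h\|<n$ put
\[
\Phi_n(h):=\frac{\Phi(v_n+d_nh)-\Phi(v_n)}{d_n},\quad
\gamma_n(h):=\frac{\gamma(v_n+d_nh)-\gamma(v_n)}{d_n}-p_w(h).
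\]
Then $\gamma_n$ controls $\Phi_n$, and $\Lip\gamma_n\le2\Lip\gamma$. By \eqref{slice}
and the subgradient inequalities at $v_n$ and at $v_n+d_nh$,
\begin{equation}\label{flat}
\gamma_n(h)\ge-\frac{\|h\|}n\ \text{ for all }h,\qquad
\gamma_n(h)\le\frac{\|h\|}n\ \text{ if }v_n+d_nh\in\Sigma.
\end{equation}

Let $\U$ be a free ultrafilter on $\N$. Define $\Psi\colon E_\U\to E'_\U$ and
$\theta\colon E_\U\to\R$ by $\Psi([h_n]):=[\Phi_n(h_n)]$ and
$\theta([h_n]):=\lim_\U\gamma_n(h_n)$. Both are Lipschitz and vanish at $0$, $\Psi$ is
expanding, and $\theta\ge0$. Since \eqref{jensen} passes to the limit, $\theta$ controls
$\Psi$. The sets $\Phi_n(B(0,1))$ are uniformly bounded and contain balls of radius $s$.
Hence $M:=\Psi(E_\U)$ contains a ball of radius $s$.

Let $h=[h_n]$ satisfy $\theta(h)>0$, and take $\ep>0$ with $2\ep\Lip\gamma<\theta(h)$.
By \eqref{flat}, the ball $B(v_n+d_nh_n,d_n\ep)$ lies in $U\setminus\Sigma$ for
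$\U$-almost all $n$. For these $n$, Observation~\ref{O:cover}(b) gives
$B(\Phi_n(h_n),\ep)\subset\Phi_n(B(h_n,\ep))$. Hence $B(\Psi(h),\ep)\subset M$.

By Lemma~\ref{L:limit}, $M=E'_\U$. But the distance of $[(y_n-\Phi(v_n))/d_n]$ from $M$
is at least $1$, a contradiction.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Quasimartingales and step processes}\label{S:qm}

We need only martingales on finite trees. Treating countably many trees at once
turns uniform estimates into statements about convergence of series.

\begin{definition}
A {\em forest} is a disjoint union $T$ of at most countably many finite rooted trees
$T_k$, together with a weight $\mu\colon T\to(0,\infty)$. We require that
$\mu(a)=\sum_{b\in\ch(a)}\mu(b)$ whenever the set $\ch(a)$ of children of $a$ is
nonempty, and that the weights $\mu_k$ of the roots have a finite sum.

A {\em process} is any mapping defined on $T$. The {\em drift} of a process $z$ with
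values in a normed linear space is
\[
Dz(a):=\sum_{b\in\ch(a)}\mu(b)\bigl(z(b)-z(a)\bigr),\qquad a\in T.
\]
We call $z$ a {\em martingale} if $Dz=0$, and a {\em quasimartingale} if $z$ is bounded
and $\sum_{a\in T}\|Dz(a)\|<\infty$.
\end{definition}

Operations with processes, and inequalities between them, are meant pointwise. If $a$ is
not a leaf, then $\bar z(a):=z(a)+Dz(a)/\mu(a)$ is the weighted mean of $z$ over $\ch(a)$.
For a bounded real process $\omega$, the sum of the drifts over a tree telescopes, so
\begin{equation}\label{tele}
\sum_{a\in T_k}D\omega(a)\le2\mu_k\sup|\omega|.
\end{equation}
For any bilinear product we have
\begin{equation}\label{prod}
D(v\cdot z)(a)=v(a)\cdot Dz(a)+\sum_{b\in\ch(a)}\mu(b)\bigl(v(b)-v(a)\bigr)\cdot z(b).
\end{equation}

The next lemma is a variant of \cite[Lemma~2.4]{KKV}.

\begin{lemma}\label{L:test}
Let $F$ be a continuous mapping of a convex subset $C$ of a normed linear space into a
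normed linear space.
\begin{enumerate}
\item[(a)] If $F$ is Lipschitz with a Lipschitz control function, then $F\circ z$ is a
quasimartingale for each $C$-valued quasimartingale $z$. In particular, this holds for
Lipschitz convex functions $F$.
\item[(b)] If $C$ is open and $F\circ z$ is a quasimartingale for each $C$-valued
martingale $z$ on each forest, then $F$ has a bounded control function.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $f$ be the control function. Apply \eqref{jensen} to the convex combination
$\bar z(a)$, and then replace $\bar z(a)$ by $z(a)$. This gives
\[
\|D(F\circ z)\|\le D(f\circ z)+(\Lip F+\Lip f)\|Dz\|.
\]
Now sum over each tree and use \eqref{tele}.

(b) For $x\in C$, let $V(x)$ be the supremum of $\sum_a\|D(F\circ z)(a)\|$ over all
$C$-valued martingales $z$ on single trees whose root has weight $1$ and value $x$.
The function $V$ is bounded. Otherwise, we could take trees $T_k$ with sums at least
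$2^k$, multiply their weights by $2^{-k}$, and obtain a forest violating the assumption.
Let $x=\sum\lambda_ix_i$ be a convex combination with $\lambda_i>0$. Attaching trees
for the points $x_i$, with weights multiplied by $\lambda_i$, to a new root, we get
\[
V(x)\ge\Bigl\|\sum\lambda_iF(x_i)-F(x)\Bigr\|+\sum\lambda_iV(x_i).
\]
So $f:=-V$ satisfies \eqref{jensen}. Being convex and bounded on an open set, it is
continuous.
\end{proof}

\begin{definition}
Let $\rho\ge0$ be a bounded process. For a process $v$ with values in any set, put
\[
J_\rho v(a):=\sum\{\mu(b)\rho(b):\ b\in\ch(a),\ v(b)\ne v(a)\}.
\]
We say that $v$ is a {\em $\rho$-step process} if $\sum_{a\in T}J_\rho v(a)<\infty$.
\end{definition}

\begin{remark}\label{R:step}\
\begin{enumerate}
\item[(a)] Multiplying $\rho$ by a positive constant does not change this notion. Any
function of finitely many $\rho$-step processes is a $\rho$-step process.
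\item[(b)] If $\rho$ is a quasimartingale and $v$ is a bounded vector-valued $\rho$-step
process, then $\rho v$ is a quasimartingale, by \eqref{prod}.
\item[(c)] If $\rho$ is a quasimartingale, a $\rho$-step process remains one after any
change on the set $\{\rho=0\}$. Indeed, $J_\rho v(a)$ is not affected if $\rho(a)>0$, and
it is at most $D\rho(a)$ if $\rho(a)=0$.
\end{enumerate}
\end{remark}

All our step processes come from the following selection lemma.

\begin{lemma}\label{L:sel}
Let $f_i$ $(i\in I)$ be convex $L$-Lipschitz functions on a normed linear space $Z$ such
that $f:=\sup_if_i$ is finite. Let $z$ be a $Z$-valued quasimartingale and $\rho\ge0$ a
bounded process. Suppose that the supremum defining $f(z(a))$ is attained whenever
$\rho(a)=0$. Then there is a $\rho$-step process $i\colon T\to I$ with
\[
f_{i(a)}(z(a))\ge f(z(a))-\rho(a),\qquad a\in T.
\]
\end{lemma}

\begin{proof}
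Define $i$ recursively, starting at the roots. A node $b$ keeps the index of its parent
if this index satisfies the required inequality at $b$. Otherwise, and also at the roots,
choose $i(b)$ so that $f_{i(b)}(z(b))\ge f(z(b))-\rho(b)/2$. If $b\in\ch(a)$ and
$i(b)\ne i(a)$, then $f_{i(b)}(z(b))-f_{i(a)}(z(b))\ge\rho(b)/2$. Hence the bounded process
$\omega(a):=f_{i(a)}(z(a))$ satisfies
\[
D\omega(a)\ge D(f_{i(a)}\circ z)(a)+\tfrac12J_\rho i(a)
\ge-L\|Dz(a)\|+\tfrac12J_\rho i(a),
\]
where we used Jensen's inequality. It remains to apply \eqref{tele}.
\end{proof}

\begin{lemma}\label{L:quot}
Let $Y$ be superreflexive. Let $\rho\ge0$ and $y\colon T\to Y$ be quasimartingales with
$\|y\|\le M\rho$ for some constant $M$. Then, for each $\ep>0$, there is a bounded
$\rho$-step process $u\colon T\to Y$ with $\|y-\rho u\|\le\ep\rho$.
\end{lemma}

\begin{proof}
We may assume that $Y$ is uniformly convex. Let $\delta$ be as in Fact~\ref{F:sr}(c). For
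$u\in MB_Y$, let $j_u$ be a subgradient of $\|\cdot\|^2$ at $u$, and define a linear
functional on $Y\times\R$ by
\[
f_u(\eta,\lambda):=\lambda\|u\|^2+j_u(\eta-\lambda u).
\]
These functionals have bounded norms. Where $\rho=0$, they all vanish at $(y,\rho)$. Where
$\rho>0$, their supremum at $(y,\rho)$ is $\rho\|w\|^2$, with $w:=y/\rho$. So
Lemma~\ref{L:sel}, used with $\delta\rho$, gives a $\rho$-step process $u$ such that, on
$\{\rho>0\}$,
\[
\delta\ge\|w\|^2-\|u\|^2-j_u(w-u)\ge\|u\|^2+\|w\|^2-2\bigl\|\tfrac{u+w}2\bigr\|^2.
\]
Hence $\|w-u\|\le\ep$ there.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Solving d.c.\ equations along a quasimartingale}\label{S:eq}

The following data are fixed throughout this section.
\begin{itemize}
\item $W$ is a normed linear space, $X\ne\{0\}$ is a uniformly smooth Banach space, and
$Y$ is a superreflexive Banach space. The space $W\times X$ carries the sum norm.
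\item $A\subset W$ is a convex set, $B=B(\xi_0,R)\subset X$ is a ball, and $L\ge1$.
\item $G\colon A\times B\to Y$ is $L$-Lipschitz, and it is controlled by the restriction of
a convex $L$-Lipschitz function $g\colon W\times X\to\R$.
\item For each $\tau\in A$, the mapping $G(\tau,\cdot)$ is expanding and has open range.
\item $t$ is an $A$-valued quasimartingale on a forest $T$.
\end{itemize}
We write $G_a:=G(t(a),\cdot)$ and $g_a:=g(t(a),\cdot)$. For a process $z$, the symbol
$G(t,z)$ denotes the process $a\mapsto G_a(z(a))$, and similarly for other mappings.

Our aim is to show that a solution $x$ of $G(t,x)=0$ is a quasimartingale. The first
lemma approximates $x$ by a quasimartingale, provided that a step process consists of
approximate subgradients of $g_a$ at $x(a)$.

\begin{lemma}\label{L:dual}
Let $C\subset B$ be a closed convex subset of $X$, and let $x\colon T\to C$ be such that
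$y:=G(t,x)$ is a quasimartingale. Let $0\le\sigma\le\rho$ be bounded processes, and let $z$ be a
quasimartingale with $\|z-x\|\le\rho$. Suppose that a bounded $\rho$-step process
$p\colon T\to X^*$ satisfies
\begin{equation}\label{sub}
g_a(\xi)\ge g_a(x(a))+\langle p(a),\xi-x(a)\rangle-\tfrac12\|\xi-x(a)\|-\sigma(a)
\end{equation}
for all $a\in T$ and $\xi\in C$. Then there is a $C$-valued quasimartingale $z'$ with
$\|z'-x\|\le4\sigma$.
\end{lemma}

\begin{proof}
The function
\[
h(\tau,\eta,\xi):=\|G(\tau,\xi)-\eta\|+g(\tau,\xi)
\]
is Lipschitz on $A\times Y\times B$. It is convex, being the supremum of the convex
functions $y^*(G(\tau,\xi))+g(\tau,\xi)-y^*(\eta)$, $y^*\in B_{Y^*}$.

Let $q\colon T\to\frac14B_{X^*}$ be any process. Since $C$ is weakly compact, for each $a$
there is a point $\zeta(a)\in C$ which minimizes $h(t(a),y(a),\cdot)-p(a)-q(a)$ on $C$.
Compare $\zeta(a)$ with $x(a)$. Since $G_a$ is expanding,
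\[
\|\zeta-x\|+g(t,\zeta)-g(t,x)-\langle p,\zeta-x\rangle
\le\langle q,\zeta-x\rangle\le\tfrac14\|\zeta-x\|.
\]
By \eqref{sub}, we get $\|\zeta-x\|\le4\sigma$. In particular, $\|\zeta-z\|\le5\rho$.

By Jensen's inequality, and by the minimality of $\zeta(a)$ tested at $\bar\zeta(a)\in C$,
\begin{align*}
D\bigl(h(t,y,\zeta)\bigr)
&\ge\mu\cdot\bigl(h(\bar t,\bar y,\bar\zeta)-h(t,y,\zeta)\bigr)\\
&\ge\mu\cdot\bigl(h(t,y,\bar\zeta)-h(t,y,\zeta)\bigr)-2L\|Dt\|-\|Dy\|\\
&\ge\langle p+q,D\zeta\rangle-2L\|Dt\|-\|Dy\|.
\end{align*}
Put $P:=\sup\|p\|$. By \eqref{prod},
\[
\langle p,D\zeta\rangle\ge D\langle p,\zeta-z\rangle-P\|Dz\|-10P\,J_\rho p.
\]
Consequently $\langle q,D\zeta\rangle\le D\omega+\beta$, where
\begin{align*}
\omega&:=h(t,y,\zeta)-\langle p,\zeta-z\rangle,\\
\beta&:=2L\|Dt\|+\|Dy\|+P\|Dz\|+10P\,J_\rho p.
\end{align*}
The process $\beta$ is summable and does not depend on $q$, and $\omega$ has a bound which
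does not depend on $q$. By \eqref{tele}, there are numbers $m_k\ge0$, independent of $q$,
such that
\begin{equation}\label{mk}
\sum_km_k<\infty\qquad\text{and}\qquad
\sum_{a\in T_k}\langle q(a),D\zeta(a)\rangle\le m_k.
\end{equation}

Let $Z_k$ be the set of all $\zeta\colon T_k\to C$ with $\|\zeta-x\|\le4\sigma$ on $T_k$.
Then $D(Z_k)$ is a weakly compact convex subset of $\ell_1(T_k;X)$. If it missed the closed
ball of radius $4m_k$ about $0$, the separation theorem would give
$q\colon T_k\to\frac14B_{X^*}$ with $\sum_{T_k}\langle q,D\zeta\rangle>m_k$ for all
$\zeta\in Z_k$, contrary to \eqref{mk}. So some $z'_k\in Z_k$ satisfies
$\sum_{T_k}\|Dz_k'\|\le4m_k$. Put $z':=z'_k$ on $T_k$.
\end{proof}

Next we show that, near any quasimartingale, the equation can be solved in
quasimartingales for a whole ball of right-hand sides.

\begin{lemma}\label{L:ball}
There is $s>0$ with the following property. Let $\sigma\ge0$ and $z\colon T\to X$ be
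quasimartingales such that all the sets $z(a)+\sigma(a)B_X$ lie in one closed convex set
$C\subset B$. Then there is a process $y_0\colon T\to Y$ such that, for each $\sigma$-step
process $u\colon T\to Y$ with $\sup\|u\|<s$, some quasimartingale $x$ satisfies
\[
\|x-z\|\le\tfrac34\sigma\qquad\text{and}\qquad G(t,x)=y_0+\sigma u.
\]
\end{lemma}

\begin{proof}
Put $N(v):=4L\|v\|^2$ for $v\in X$. By Fact~\ref{F:sr}(b), there is $s\in(0,\frac14]$ with
\[
N(v+h)-N(v)-N'(v)h\le s/8\qquad(v\in B_X,\ \|h\|\le2s).
\]
Apply Lemma~\ref{L:sel} to the functions
\[
f_v(\tau,\xi,\lambda):=g(\tau,\xi+\lambda v)-\lambda N(v)\qquad(v\in B_X)
\]
on $W\times X\times\R$, the quasimartingale $(t,z,\sigma)$, and $\rho:=s\sigma/8$. This is
possible since $f_v(\tau,\xi,0)$ does not depend on $v$. We obtain a $\sigma$-step process
$v\colon T\to B_X$. By Remark~\ref{R:step}(b) and Lemma~\ref{L:test}(a), $z_1:=z+\sigma v$
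and $y_0:=G(t,z_1)$ are quasimartingales.

Let $\sigma(a)>0$, and put $p(a):=N'(v(a))$. The function
$\gamma(h):=g_a(z(a)+\sigma(a)h)/\sigma(a)$ is convex and $L$-Lipschitz, and $v(a)$
maximizes $\gamma-N$ on $B_X$ up to an error $s/8$. Comparison with $0$ gives
$4L\|v(a)\|^2\le L\|v(a)\|+s/8$, so $\|v(a)\|\le\frac12$. Therefore the convex function
\[
\psi(h):=\gamma(v(a)+h)-\gamma(v(a))-\langle p(a),h\rangle
\]
is at most $s/4$ on $2sB_X$. Since $\psi(h)\ge-\psi(-h)$, we have $|\psi|\le s/4$ there.
Hence the subgradients of $\psi$ at points of $sB_X$ have norm at most $\frac12$. In other
words,
\begin{equation}\label{near}
\partial g_a(\xi)\subset p(a)+\tfrac12B_{X^*}\qquad\text{if }\|\xi-z_1(a)\|\le s\sigma(a).
\end{equation}
If $\sigma(a)=0$, choose any $p(a)\in\partial g_a(z(a))$. By Remark~\ref{R:step}(a),(c),
$p$ is a bounded $\sigma$-step process.

Now let $u$ be given. If $\sigma(a)>0$, Observation~\ref{O:cover}(b) gives a point
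$x(a)\in B(z_1(a),s\sigma(a))$ with $G_a(x(a))=y_0(a)+\sigma(a)u(a)$. If $\sigma(a)=0$, put
$x(a):=z(a)$. Then $\|x-z\|\le\frac34\sigma$, and $G(t,x)=y_0+\sigma u$ is a quasimartingale.
By \eqref{near} and the choice of $p$, Lemma~\ref{L:dual} applies with $(\sigma,0)$ in place
of $(\rho,\sigma)$. It shows that $x$ is a quasimartingale.
\end{proof}

We have no control over the center $y_0$. Invariance of domain makes up for this.

\begin{lemma}\label{L:half}
Let $z$ be a $B$-valued quasimartingale and $\rho:=\|G(t,z)\|$. Suppose that all the sets
$z(a)+2\rho(a)B_X$ lie in one closed convex set $C\subset B$. Then there is a $C$-valued
quasimartingale $z'$ with $\|G(t,z')\|\le\rho/2$.
\end{lemma}

\begin{proof}
By Lemma~\ref{L:test}(a), $\rho$ is a quasimartingale. We may assume that
$T_+:=\{\rho>0\}$ is nonempty. For $a\in T_+$ and $h\in2B_X$, put
\[
\Phi_a(h):=\frac{G_a(z(a)+\rho(a)h)}{\rho(a)},\qquad
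\gamma_a(h):=\frac{g_a(z(a)+\rho(a)h)-g_a(z(a))}{\rho(a)}.
\]
Both are $L$-Lipschitz, $\Phi_a$ is expanding and controlled by $\gamma_a$, and
$\|\Phi_a(0)\|=1$. Let $\mathcal V$ be the set of all $\rho$-step processes with values in
$2B_X$. By Remark~\ref{R:step}(b) and Lemma~\ref{L:test}(a), for each $v\in\mathcal V$,
\begin{equation}\label{good}
G(t,z+\rho v)\text{ is a quasimartingale of norm at most }(1+2L)\rho.
\end{equation}

\smallskip\noindent
{\em Step 1: each ultrafilter $\U$ on $T_+$ contains one of the sets}
\[
S_v:=\{a\in T_+:\|\Phi_a(v(a))\|<\tfrac14\},\qquad v\in\mathcal V.
\]
The classes of bounded $\rho$-step processes form linear subspaces of $X_\U$ and of $Y_\U$.
Let $E\subset X_\U$ and $E'\subset Y_\U$ be their closures, and let $U$ be the ball $B(0,2)$
in $E$. The space $E$ is uniformly smooth. We shall use the following truncation. If $v$ is
a bounded $\rho$-step process and $\|[v]\|<\lambda$, then replacing the values of norm greater
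than $\lambda$ by $0$ gives a $\rho$-step process in the same class. In particular, each point
of $U$ is a limit of classes $[v]\in U$ with $v\in\mathcal V$.

Using representatives with values in $2B_X$, define on $U$
\[
\Phi([v]):=[\Phi_a(v(a))],\qquad\gamma([v]):=\lim_\U\gamma_a(v(a)).
\]
Then $\Phi$ and $\gamma$ are $L$-Lipschitz, $\Phi$ is expanding, and $\gamma$ controls $\Phi$.
By \eqref{good}, Lemma~\ref{L:quot} and continuity, $\Phi(U)\subset E'$.

Let us verify the remaining assumption of Proposition~\ref{P:dom} for $\Phi\colon U\to E'$.
Let $B(w,r)\subset U$, so that $\|w\|+r\le2$. Choose a $\rho$-step process $v_0$ with
$\|[v_0]-w\|<r/2$ and $\sup\|v_0\|\le2-r/2$. Apply Lemma~\ref{L:ball} to $\sigma:=r\rho/2$ and
to the quasimartingale $z+\rho v_0$, and let $y_0$, $u$, $x$ be as in that lemma. By
Lemma~\ref{L:quot}, $w_u:=[(x-z)/\rho]$ belongs to $E$. Moreover,
\[
\|w_u-[v_0]\|\le\tfrac38r\qquad\text{and}\qquad\Phi(w_u)=[y_0/\rho]+\tfrac r2[u].
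\]
The choice $u=0$ shows that $[y_0/\rho]$ is a well defined element of $E'$. By truncation,
the classes $[u]$ which occur here are dense in the ball $B(0,s)$ of $E'$. The set
$[v_0]+\frac38rB_E$ lies in $B(w,r)$, and its image under $\Phi$ is closed. Hence
$\Phi(B(w,r))$ contains a ball of $E'$ of radius $sr/2$.

By Proposition~\ref{P:dom}, $\Phi(U)$ is open in $E'$. Since $\|\Phi(0)\|=1$,
Observation~\ref{O:cover}(b) gives $0\in\Phi(U)$. So $\|\Phi([v])\|<\frac14$ for some
$v\in\mathcal V$ with $[v]\in U$, and then $S_v\in\U$.

\smallskip\noindent
{\em Step 2: gluing.}
Finitely many sets $S_{v_1},\dots,S_{v_m}$ cover $T_+$. Otherwise the complements of all the
sets $S_v$ would belong to one ultrafilter, contrary to Step~1. Put
$\rho_j:=\|G(t,z+\rho v_j)\|$, so that $\min_j\rho_j\le\rho/4$ on $T$. By \eqref{good} and
Lemmas \ref{L:test}(a) and~\ref{L:quot}, there are real $\rho$-step processes $u_j$ with
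$|\rho_j-\rho u_j|\le\rho/8$. Let $j(a)$ be the least index which minimizes $u_j(a)$, and put
$v(a):=v_{j(a)}(a)$. Then $v\in\mathcal V$ by Remark~\ref{R:step}(a). The quasimartingale
$z':=z+\rho v$ satisfies $\|G(t,z')\|\le\min_j\rho_j+\rho/4\le\rho/2$.
\end{proof}

We can now prove the main result of this section.

\begin{proposition}\label{P:main}
Suppose that all the mappings $G(\tau,\cdot)$ are $K$-Lipschitz, and let $r>0$ satisfy
$(1+6K)r<R$. If a process $x$ with values in $C:=\xi_0+rB_X$ satisfies $G(t,x)=0$, then $x$
is a quasimartingale.
\end{proposition}

\begin{proof}
Call a bounded process $\sigma\ge0$ {\em admissible} if for each $\ep>0$ there is a
quasimartingale $z$ with $\|z-x\|\le\ep\sigma$. We have to show that $0$ is admissible.
First we claim that
\begin{equation}\label{adm}
\begin{gathered}
\sigma\text{ is admissible whenever }\|z_0-x\|\le4\sigma\\
\text{for some $C$-valued quasimartingale }z_0.
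\end{gathered}
\end{equation}
Indeed, $\|G(t,z_0)\|\le K\|z_0-x\|\le2Kr$. If $z$ is any $B$-valued quasimartingale with
$\rho:=\|G(t,z)\|\le2Kr$, then $\|z-x\|\le\rho$, and so the sets $z(a)+2\rho(a)B_X$ lie in
$\xi_0+(1+6K)rB_X\subset B$. Thus Lemma~\ref{L:half} can be applied repeatedly, starting
from $z_0$. It yields quasimartingales $z_m$ with
$\|z_m-x\|\le\|G(t,z_m)\|\le2^{-m}\cdot4K\sigma$, which proves \eqref{adm}.

Since $X^*$ is uniformly convex, there is $n\in\N$ such that, for $0\le j<n$,
\begin{equation}\label{uc}
\|p\|,\|p'\|\le\tfrac{(j+1)L}n,\quad\bigl\|\tfrac{p+p'}2\bigr\|>\tfrac{jL}n
\quad\Longrightarrow\quad\|p-p'\|\le\tfrac12.
\end{equation}
(It suffices that $L/n\le\frac14\delta_{X^*}(\frac1{2L})$, where $\delta_{X^*}$ is the modulus
of convexity.) For $p\in LB_{X^*}$ and $0\le j\le n$, define functions on $W\times X$ by
\[
f_p(\tau,\xi):=p(\xi)+\inf_{\xi'\in C}\bigl(g(\tau,\xi')-p(\xi')\bigr),\qquad
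g^j:=\max_{\|p\|\le jL/n}f_p.
\]
They are convex and $L$-Lipschitz. The maximum is attained, since $f_p(\tau,\xi)$ is concave
and weakly upper semicontinuous in $p$. For $\xi\in C$ we have $f_p(\tau,\xi)\le g(\tau,\xi)$,
with equality if $p$ is a subgradient of $g(\tau,\cdot)$ at $\xi$. Hence the bounded processes
\[
\sigma_j:=g(t,x)-g^j(t,x)
\]
satisfy $\sigma_0\ge\sigma_1\ge\dots\ge\sigma_n=0$.

Say that $p$ is {\em $j$-optimal} at $a$ if it realizes the maximum defining
$g^j(t(a),x(a))$. In this case
\begin{equation}\label{opt}
g_a(\xi)\ge f_p(t(a),\xi)=g_a(x(a))+p(\xi-x(a))-\sigma_j(a),\qquad\xi\in C.
\end{equation}
If $j<n$, $p$ is $j$-optimal and $p'$ is $n$-optimal, then $(1-\frac1n)p+\frac1np'$ has norm
at most $(j+1)L/n$. By concavity, $\sigma_{j+1}\le(1-\frac1n)\sigma_j$, that is,
\begin{equation}\label{gap}
g^{j+1}(t,x)\ge g^j(t,x)+\sigma_j/n.
\end{equation}

We show by induction that each $\sigma_j$ is admissible. By \eqref{opt}, Lemma~\ref{L:dual}
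applies with $p=0$, $z=\xi_0$, $\sigma=\sigma_0$ and a large constant $\rho$. So $\sigma_0$ is
admissible by \eqref{adm}.

Let $j<n$ and let $\sigma_j$ be admissible. Put $\ep:=1/((2L+2)n)$, and take a quasimartingale
$z$ with $\|z-x\|\le\ep\sigma_j$. By Lemma~\ref{L:sel}, there is a $\sigma_j$-step process $p$
with $\|p\|\le(j+1)L/n$ and $f_p(t,z)\ge g^{j+1}(t,z)-\ep\sigma_j$. Then
\begin{equation}\label{almost}
f_p(t,x)\ge g^{j+1}(t,x)-(2L+1)\ep\sigma_j.
\end{equation}
We claim that each $p(a)$ is within $\frac12$ of a functional which is $(j+1)$-optimal at $a$.
If $\sigma_j(a)=0$, then $p(a)$ itself is $(j+1)$-optimal by \eqref{almost}. If
$\sigma_j(a)>0$, let $p'$ be any $(j+1)$-optimal functional. By \eqref{gap} and
\eqref{almost}, both $f_{p(a)}$ and $f_{p'}$ are strictly greater than $g^j$ at the point
$(t(a),x(a))$. By concavity, so is $f_{(p(a)+p')/2}$. Hence $\|\frac12(p(a)+p')\|>jL/n$, and the
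claim follows from \eqref{uc}.

By the claim and \eqref{opt}, the inequality \eqref{sub} holds with $\sigma=\sigma_{j+1}$.
Lemma~\ref{L:dual} (with $\rho=\sigma_j$) and \eqref{adm} show that $\sigma_{j+1}$ is
admissible. Thus $\sigma_n=0$ is admissible.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Delta-convexity of implicit and inverse mappings}\label{S:main}

\begin{theorem}\label{T:impl}
Let $W$ be a normed linear space, let $X,Y$ be superreflexive Banach spaces, and let
$A\subset W$ and $B\subset X$ be open sets. Let $G\colon A\times B\to Y$ be locally d.c., and
let $c>0$. Suppose that, for each $\tau\in A$, the set $G(\{\tau\}\times B)$ is open and
\[
\|G(\tau,\xi)-G(\tau,\xi')\|\ge c\|\xi-\xi'\|\qquad(\xi,\xi'\in B).
\]
Then the set $A_0$ of all $\tau\in A$ for which $G(\tau,\xi)=0$ has a solution
$\xi=\vf(\tau)\in B$ is open, and $\vf$ is locally d.c.\ on $A_0$.
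\end{theorem}

\begin{proof}
Delta-convexity is not affected by equivalent renormings or by multiplication by a constant.
So we may assume that $X\ne\{0\}$ is uniformly smooth and $c=1$. Fix $\tau_0\in A_0$ and put
$\xi_0:=\vf(\tau_0)$. Each $G(\tau,\cdot)$ is a homeomorphism onto an open set, so the
assumptions are preserved when $A$ and $B$ are replaced by smaller open sets. By
Fact~\ref{F:dc}(a),(b), we may therefore assume that $A$ is a ball about $\tau_0$, that
$B=B(\xi_0,R)$, and that $G$ is as in Section~\ref{S:eq}. Choose $r>0$ with $(1+6L)r<R$, and
shrink $A$ so that $\|G(\tau,\xi_0)\|<r$ on $A$. By Observation~\ref{O:cover}(b), $\vf$ is
defined on the whole of $A$ and has values in $B(\xi_0,r)$. It is continuous, since
\[
\|\vf(\tau)-\vf(\tau')\|\le\|G(\tau,\vf(\tau'))-G(\tau',\vf(\tau'))\|\le L\|\tau-\tau'\|.
\]
By Proposition~\ref{P:main}, $\vf\circ t$ is a quasimartingale for each $A$-valued martingale
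$t$ on each forest. By Lemma~\ref{L:test}(b), $\vf$ is d.c.\ on $A$.
\end{proof}

\begin{corollary}\label{C:fix}
Let $A$ be an open subset of a normed linear space, $X$ a superreflexive Banach space, and
$H\colon A\times X\to X$ a locally d.c.\ mapping with $\sup_{\tau\in A}\Lip H(\tau,\cdot)<1$.
Then the fixed point of $H(\tau,\cdot)$ is a locally d.c.\ function of $\tau\in A$.
\end{corollary}

\begin{proof}
Put $G(\tau,\xi):=\xi-H(\tau,\xi)$. By the contraction principle, each $G(\tau,\cdot)$ maps $X$
onto $X$. So Theorem~\ref{T:impl} applies.
\end{proof}

\begin{theorem}\label{T:inv}
Let $X$ be a superreflexive Banach space, $Y$ a Banach space, and $U\subset X$, $V\subset Y$
nonempty open sets. If $F\colon U\to V$ is a locally d.c.\ bijection and $F^{-1}$ is locally
Lipschitz, then $F^{-1}$ is locally d.c.
\end{theorem}

\begin{proof}
By Fact~\ref{F:dc}(a), we may assume that $F$ is bi-Lipschitz and $0\in V$. Let $Y_0$ be a
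closed separable subspace of $Y$. A Lipschitz mapping of an open subset of a separable Banach
space into a reflexive space has a point of G\^ateaux differentiability
\cite[Theorem~6.42]{BL}. The derivative of $F^{-1}|_{V\cap Y_0}$ at such a point is an
isomorphic embedding of $Y_0$ into $X$. Since superreflexivity is separably determined, $Y$ is
superreflexive. Now apply Theorem~\ref{T:impl} to $G(\eta,\xi):=F(\xi)-\eta$ on $V\times U$.
\end{proof}

\begin{theorem}\label{T:glob}
Let $F\colon X\to Y$ be a bi-Lipschitz bijection between superreflexive Banach spaces. If $F$
is d.c.\ with a control function bounded on bounded sets, then so is $F^{-1}$.
\end{theorem}

\begin{proof}
We may assume that $X\neq\{0\}$ is uniformly smooth, $F$ is expanding, and $F(0)=0$. Put
$K:=\Lip F\ge1$. Given $r>0$, let $A:=B(0,r)\subset Y$ and $B:=B(0,8Kr)\subset X$. By
Fact~\ref{F:dc}(b), the mapping $G(\eta,\xi):=F(\xi)-\eta$ on $A\times B$ is as in
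Section~\ref{S:eq}. Since $F^{-1}(A)\subset rB_X$, Proposition~\ref{P:main} and
Lemma~\ref{L:test}(b) show that $F^{-1}$ has a bounded control function on $A$. It remains to
use Fact~\ref{F:dc}(c).
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{The counterexample}\label{S:ex}

In this section, $X$ is a Banach space which is not superreflexive. After renorming, we may
write $X=\R\times X_0$ with the maximum norm, where $X_0$ is not superreflexive. We shall
perturb the identity by a tree of small bumps, so that the preimage of a line has a derivative
of unbounded variation. The control functions of the bumps are joined by taking maxima; for
related constructions, see \cite{KM} and \cite[Section~5]{VZ2}.

\begin{observation}\label{O:max}
For $i=1,\dots,n$, let $g_i$ control a mapping $G_i\colon X\to X_0$ which vanishes outside a
closed set $S_i$. If $g_i>g_j$ on $S_i$ whenever $i\ne j$, then $\max_ig_i$ controls
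$\sum_iG_i$.
\end{observation}

\begin{proof}
The sets $S_i$ are pairwise disjoint. For $y^*\in B_{X_0^*}$, the function
$y^*\circ\sum G_i+\max g_i$ equals $y^*\circ G_i+g_i$ near each point of $S_i$, and it equals
$\max g_i$ near any point outside these sets. So it is locally convex, and hence convex.
\end{proof}

We shall also use the fact that a finite sum of $\lambda$-Lipschitz mappings on a normed linear
space, vanishing outside pairwise disjoint closed sets, is $\lambda$-Lipschitz.

\begin{lemma}\label{L:block}
Let $0<c\le\frac12$ and $r>0$. There are mappings $x\colon\R\to X_0$ and $G\colon X\to X_0$,
and a control function $g$ for $G$, such that:
\begin{enumerate}
\item[(a)] $x$ and $G$ are $\frac c2$-Lipschitz, $x=0$ outside $[c-r,c+r]$, $G=0$ outside
$(c,x(c))+rB_X$, and $G(t,x(t))=x(t)$ for all $t\in\R$;
\item[(b)] $x$ is piecewise affine and $\sum_t\|x'_+(t)-x'_-(t)\|\ge1$;
\item[(c)] $\Lip g\le201$, and $-200r\le g(t,0)\le c|t-c|+r$ for all $t\in\R$.
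\end{enumerate}
\end{lemma}

\begin{proof}
Put $\kappa_k:=\frac c{24}(\frac23)^k$ for $k\ge0$. Then $\sum_k\kappa_k=\frac c8$ and
$\sum_{l>k}\kappa_l=2\kappa_k$. Fix $N\in\N$ with $2^N\kappa_{N-1}\ge1$, and put
$\vartheta:=\kappa_N/40$ and $r_k:=r\vartheta^k$.

Consider the words $a$ in the letters $0,1$ of length $|a|\le N$. Those of length $N$ will be
called leaves, and the others inner words. Write $a\preceq b$ if $a$ is an initial segment of
$b$. Use Fact~\ref{F:sr}(d) in $X_0$ with $n=2^N$, and index the functionals by the leaves $w$
in lexicographic order. For an inner word $a$, the leaves $w\succeq a1$ form an interval
$(i,j]$ with $i\ge1$. So $e_a:=2(x_j-x_i)$ satisfies $1\le\|e_a\|\le4$ and
\[
f_w(e_a)=1\ \text{ if }a1\preceq w,\qquad f_w(e_a)=0\ \text{ otherwise.}
\]

Put $t_\emptyset:=c$. For an inner word $a$ of length $k$, put
\[
t_{a0}:=t_a-\tfrac34r_k,\qquad t_{a1}:=t_a-\tfrac14r_k,\qquad
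\beta_a(t):=(r_k-|t-t_a|)^+.
\]
The closed intervals of radius $r_{k+1}$ about $t_{a0}$ and $t_{a1}$ are disjoint and lie in
$(t_a-r_k,t_a)$. Define
\[
x(t):=\sum_{|a|<N}\kappa_{|a|}\beta_a(t)e_a.
\]
Then $\Lip x\le4\sum_k\kappa_k=\frac c2$. For an inner word $a$, the derivative of $x$ has a jump
of norm $2\kappa_{|a|}\|e_a\|$ at $t_a$. Summing over the words of length $N-1$, we get (b).

Put $z_a:=(t_a,x(t_a))$ and $S_a:=z_a+r_{|a|}B_X$. Since $\Lip x\le1$, we have
$\|(t,x(t))-z_a\|=|t-t_a|$. In particular, $S_{a0}$ and $S_{a1}$ are disjoint subsets of $S_a$.
For $z\in X$, let
\[
u_a(z):=(r_{|a|}-\|z-z_a\|)^+,\qquad h_a(z):=\max\{r_{|a|},\|z-z_a\|\}+\|z-z_a\|.
\]
Then $u_a(t,x(t))=\beta_a(t)$. The function $u_a$ is the difference of the two convex summands
of $h_a$, so $4h_a$ controls $u_ae_a$. For a leaf $w$, define an affine function on $X$ by
\[
\ell_w(t,\xi):=f_w(\xi)-\tfrac12\sum_{a:\,a1\preceq w}\kappa_{|a|}r_{|a|}.
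\]
Its values on the graph of $x$ are
\begin{equation}\label{ell}
\ell_w(t,x(t))=\sum_{a:\,a1\preceq w}\kappa_{|a|}\bigl(\beta_a(t)-\tfrac12r_{|a|}\bigr).
\end{equation}
Put $G_w:=0$ and $g_w:=200\ell_w$ for leaves. For inner words, define recursively
\[
G_a:=\kappa_{|a|}u_ae_a+G_{a0}+G_{a1},\qquad
g_a:=4\kappa_{|a|}h_a+\max\{g_{a0},g_{a1}\}.
\]
Then $G_a$ vanishes outside $S_a$, and
\begin{equation}\label{ga}
g_a=\max_{w\succeq a}\Bigl(200\ell_w+\sum_{a\preceq b\prec w}4\kappa_{|b|}h_b\Bigr).
\end{equation}

We claim that $g_a$ controls $G_a$. By Observation~\ref{O:max} and downward induction, it
suffices to show that $g_{ai}>g_{aj}$ on $S_{ai}$ whenever $|a|=k<N$ and $\{i,j\}=\{0,1\}$. Let
$z\in S_{ai}$, and let $w\succeq ai$ and $w'\succeq aj$ be leaves. Evaluate $\ell_w-\ell_{w'}$ at
$z_{ai}$ by \eqref{ell}. The words shorter than $a$ cancel, the word $a$ contributes
$\frac14\kappa_kr_k$, and the longer words contribute at most $r_{k+1}$ in absolute value. Since
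$\|z-z_{ai}\|\le r_{k+1}$, we get
\[
\ell_w(z)-\ell_{w'}(z)\ge\tfrac14\kappa_kr_k-3\vartheta r_k.
\]
For $b\succ a$, both $z$ and $z_b$ lie in $S_a$, so $0\le h_b(z)\le4r_k$. Hence the sums in the
formula \eqref{ga} for $g_{a0}(z)$ and $g_{a1}(z)$ lie in $[0,32\kappa_kr_k]$. Therefore
\[
g_{ai}(z)-g_{aj}(z)\ge(50\kappa_k-600\vartheta-32\kappa_k)r_k=(18\kappa_k-15\kappa_N)r_k>0,
\]
and the claim is proved.

Put $G:=G_\emptyset=\sum_{|a|<N}\kappa_{|a|}u_ae_a$ and $g:=g_\emptyset$. Then (a) holds. By
\eqref{ga}, $\Lip g\le200+8\sum_k\kappa_k\le201$. Further, $-r\le\ell_w(t,0)\le0$. Since
$|t_b-c|\le r$ and $\|x(t_b)\|\le r$, we also have $0\le h_b(t,0)\le2|t-c|+3r$. Now (c) follows
from \eqref{ga}.
\end{proof}

\begin{theorem}\label{T:ex}
Let $X$ be a Banach space which is not superreflexive. Then there is a bi-Lipschitz bijection
$F\colon X\to X$ with a Lipschitz control function, such that $F(0)=0$, the identity is the
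strict derivative of $F$ at $0$, and $F^{-1}$ is d.c.\ on no convex neighbourhood of $0$.
\end{theorem}

\begin{proof}
For $n\in\N$, let $x_n,G_n,g_n$ be given by Lemma~\ref{L:block} for $c=c_n:=2^{-n}$ and
$r=\delta_n:=10^{-4}c_n^2$. The intervals $[c_n-\delta_n,c_n+\delta_n]$ are pairwise disjoint,
and $G_n$ vanishes outside $S_n:=(c_n,0)+2\delta_nB_X$. The function
\[
\tilde g_n(t,\xi):=g_n(t,\xi)+4(2c_nt-c_n^2)
\]
is $205$-Lipschitz, controls $G_n$, and satisfies $\tilde g_n(0)\le0$. Let $m\ne n$ and
$d:=|c_n-c_m|$. Then $c_n,c_m\le2d$. Using Lemma~\ref{L:block}(c) at $t=c_n$, we obtain on $S_n$
\[
\tilde g_n-\tilde g_m\ge4d^2-200\delta_n-c_md-\delta_m-820\delta_n
\ge2d^2-1021\cdot4\cdot10^{-4}d^2>0.
\]
By Observation~\ref{O:max}, $\max_{m\le n}\tilde g_m$ controls $\sum_{m\le n}G_m$. Letting
$n\to\infty$, we see that the Lipschitz function $\sup_n\tilde g_n$ controls the
$\frac14$-Lipschitz mapping $G:=\sum_nG_n$. For each $n$, $G$ coincides near $0$ with the
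$\frac{c_n}2$-Lipschitz mapping $\sum_{m\ge n}G_m$. Hence
\[
F(t,\xi):=(t,\xi-G(t,\xi))
\]
is a bi-Lipschitz bijection of $X$ with a Lipschitz control function, $F(0)=0$, and its strict
derivative at $0$ is the identity.

By Lemma~\ref{L:block}(a), $F^{-1}(t,0)=(t,x(t))$, where $x:=\sum_nx_n$. Suppose that $F^{-1}$ is
d.c.\ near $0$. Then $x$ has a control function $\psi$ on some interval $(-2\ep,2\ep)$. By
\eqref{jensen},
\[
\|x'_+(t)-x'_-(t)\|\le\psi'_+(t)-\psi'_-(t),\qquad0<t<\ep.
\]
The sum of the right-hand sides over $t\in(0,\ep)$ is finite, since $\psi$ is convex. The sum of
the left-hand sides is infinite by Lemma~\ref{L:block}(b). This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem A]
The implication (i)$\Rightarrow$(ii) is Theorem~\ref{T:inv}. By the contraction principle, a
mapping with an invertible strict derivative at $x_0$ is a bi-Lipschitz bijection of an open
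neighbourhood of $x_0$ onto an open set. This gives (ii)$\Rightarrow$(iii). Finally,
(iii)$\Rightarrow$(i) follows from Theorem~\ref{T:ex}.
\end{proof}

\end{document}
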